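# Free energies and second laws for quantum states with coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For probability distributions, additivity and monotonicity lead to the Rényi relative entropies, and these decide which catalytic transitions are possible. We prove corresponding statements for coherent quantum states under thermal operations. We construct an explicit family of additive monotones from geometric time averages of the state. For full-rank states and arbitrary Hamiltonians, a transition is possible with a catalyst, arbitrarily little work and arbitrarily small relative error if and only if none of these monotones increases. The same family determines the work cost of every transition, and every additive monotone that is stable under work and relative error is a mixture of its members and their limits. It follows that catalysts do not close the gap between thermal operations and covariant Gibbs-preserving channels.

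## I. Introduction

Gour and Tomamichel [1] asked what follows if a relative entropy is only required to be additive and monotone. For pairs of probability vectors with full support, they showed that a catalytic transition exists exactly when all relative entropies are ordered, and that it suffices to check the Rényi family. Mu, Pomatto, Strack and Tamuz [2] proved that additive monotones are mixtures of Rényi relative entropies. When the second vector is a Gibbs state, the Rényi inequalities are the "second laws" of Brandão et al. [3]. They govern thermal operations [4], [5] on states that are diagonal in the energy basis.

A complete set of second laws for states with coherence has been sought since then (see the discussion in [6]). Necessary conditions were found in [7], [8]. Complete single-copy conditions are known for covariant Gibbs-preserving channels [9], but these channels are strictly more powerful than thermal operations [10]. Recent work on thermal operations treats correlated catalysts [11], for which the Rényi constraints disappear, and asymptotic conversion of pure states [12]. For arbitrary channels acting on pairs of quantum states, there is an abstract description of the additive monotones [13] and an explicit catalytic criterion for flat states [14].

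We consider functions of a state and a Gibbs state that are

1. non-increasing under thermal operations;
2. additive for independent systems; and
3. stable, uniformly in the dimension, under small amounts of work and small relative errors.

A relative error $\delta$ means that every outcome probability of every measurement is correct to within a factor $e^{\pm\delta}$. We measure the error of a catalytic transition in the same way, on system and catalyst together. A small error in trace distance would allow every diagonal transition by embezzling [3], whereas a small relative error preserves the second laws of all orders $\alpha\geq0$.

Our main result, Theorem 4, gives necessary and sufficient single-letter conditions for such transitions between any two full-rank states. The conditions involve Rényi-type trace functionals in which powers of the state are replaced by non-commutative geometric means of its time translates. Theorem 5 shows that these functionals generate all functions with the three properties above.

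The means come from prediction theory [15] and from complex interpolation of families of norms [16], whose relation to polynomial hulls was studied by Słodkowski [17]. Interpolation is an established way to prove data-processing inequalities [18]. Here we also use it in the converse direction, to construct channels.

Section II collects the tools, and Section III introduces the axioms and the new monotones. Section IV states the main results and reduces them to one proposition, which is proved in Sections V and VI. Section VII discusses what remains open.

## II. Preliminaries

### A. Conventions and notation

Hilbert spaces are finite-dimensional, logarithms are natural, and $k_BT=1$. We write $\|\cdot\|$ for the operator norm or the norm of a vector, and $\|\cdot\|_p$ for the Schatten (quasi-)norms. Integrals over the unit circle $\mathbb T$ use normalised Lebesgue measure. For linear maps, $\Phi\preceq\Psi$ means that $\Psi-\Phi$ is completely positive (CP).

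A *pair* $(\rho,\gamma)$ consists of two positive definite density matrices, the state and the Gibbs state. The *relative error*
$$R(\rho,\sigma):=\inf\{\delta\geq 0: e^{-\delta}\sigma\leq\rho\leq e^{\delta}\sigma\}$$
does not increase under channels.

### B. Thermal operations and work

A *thermal operation* is a limit of channels composed of three kinds of steps: adding a system in its Gibbs state, applying a unitary that commutes with the total Gibbs state, and discarding a system. The Gibbs state of a composite system is the tensor product of those of its parts. Thermal operations are closed under composition, tensor products, and control by the energy basis of another system. Every stochastic matrix that maps $\gamma$ to $\gamma'$ is the action of a thermal operation on diagonal states [4], [5].

A *work qubit* of value $w>0$ has state $|0\rangle$ and Gibbs state $\operatorname{diag}(e^{-w},1-e^{-w})$. A channel *has cost $w$* if a thermal operation implements it by consuming such a qubit. Cost $0$ means that the channel is a thermal operation. By the fact just quoted, work qubits can be split and reduced in value. Hence costs are upper bounds, and they add under composition and tensor products.

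**Lemma 1.** *Let $V:AB\to A'B'$ be a contraction with $V(\gamma\otimes\tau)=z(\gamma'\otimes\tau')V$, where $\gamma,\tau,\gamma',\tau'$ are Gibbs states and $z>0$. Put $\Psi=\operatorname{Tr}_{B'}V(\,\cdot\otimes\tau)V^*$. Then the channel*
$$\rho\mapsto\Psi(\rho)+\big(\operatorname{Tr}\rho-\operatorname{Tr}\Psi(\rho)\big)\gamma'$$
*has cost $\log(1+z)$. In particular, this holds with $z=\sum_jz_j$ if $\Psi$ is trace non-increasing with Kraus operators satisfying $K_j\gamma=z_j\gamma'K_j$.*

*Proof.* Give $AB\oplus A'B'$ the Gibbs state $(\gamma\otimes\tau\oplus z\,\gamma'\otimes\tau')/(1+z)$. Preparing it in the diagonal state $\gamma\otimes\tau\oplus0$ has cost $\log(1+z)$. Swap $\rho\otimes\tau$ into the first summand and apply
$$\begin{pmatrix}\sqrt{1-V^*V}&-V^*\\ V&\sqrt{1-VV^*}\end{pmatrix}.$$
Then swap the factor $A'$ of the second summand with a fresh copy of $\gamma'$, and keep only that copy. All these unitaries commute with the total Gibbs state. For the last statement take $B$ trivial, $V=\sum_jK_j\otimes|j\rangle$ and $\tau'=\operatorname{diag}(z_j)/z$. ∎

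### C. Compression of many copies

By Schur–Weyl duality [19], $V^{\otimes m}=\bigoplus_\lambda Q_\lambda\otimes P_\lambda$ and $X^{\otimes m}=\bigoplus_\lambda\pi_\lambda(X)\otimes1$. Here the $P_\lambda$ are irreducible representations of the symmetric group, of dimensions $|P_\lambda|$. The dimension of $\bigoplus_\lambda Q_\lambda$ is polynomial in $m$.

Let $\mathcal C$ be the channel that measures $\lambda$ and discards $P_\lambda$. Let $\mathcal D$ be the channel that measures $\lambda$ and appends the maximally mixed state on $P_\lambda$. They convert $X^{\otimes m}$ to and from
$$X^{[m]}:=\bigoplus_\lambda|P_\lambda|\,\pi_\lambda(X).$$

**Lemma 2.** *With Gibbs states $\gamma^{\otimes m}$ and $\gamma^{[m]}$, both $\mathcal C$ and $\mathcal D$ have cost $O(\log m)$.*

*Proof.* Apply Lemma 1 with $z$ equal to the number of labels $\lambda$. For each $\lambda$, the channel $\mathcal C$ has $|P_\lambda|$ Kraus operators with $z_j=1/|P_\lambda|$. For $\mathcal D$, let $B=\bigotimes_\mu P_\mu$ be maximally mixed, and let $B'=\bigoplus_\lambda\bigotimes_{\mu\neq\lambda}P_\mu$ carry the uniform mixture of the maximally mixed states of its summands. The isometry moves $P_\lambda$ from the bath to the system. ∎

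### D. The Szegő mean

Let $X$ be a measurable function from $\mathbb T$ to positive definite matrices, with $X$ and $X^{-1}$ bounded. By the Wiener–Masani theorem [15], $X=G_XG_X^*$ almost everywhere, where $G_X$ and $G_X^{-1}$ are bounded and holomorphic in the disc. This *outer factor* is unique up to a constant unitary on the right. The *Szegő mean* is
$$\mathfrak G(X):=G_X(0)G_X(0)^*.$$
It is the prediction error covariance of a stationary process with spectral density $X$.

By uniqueness, $\mathfrak G$ respects tensor products, direct sums and conjugation $X\mapsto AXA^*$ by a constant invertible matrix. For commuting values it equals $\exp\int\log X$. For a CP map $\Psi$,
$$\Psi(X)\leq Y\text{ a.e.}\quad\Longrightarrow\quad\Psi(\mathfrak G(X))\leq\mathfrak G(Y).\tag{1}$$
Indeed, if $K_j$ are Kraus operators of $\Psi$, the row $(G_Y^{-1}K_jG_X)_j$ is a contraction on $\mathbb T$ and hence at $0$.

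## III. Axioms for free energies

### A. Free energies

**Definition 1.** A real function $\mathbb F$ on pairs is a *free energy* if it satisfies the following for some constant $L>0$ that does not depend on the system.

- **Monotonicity:** if a channel of cost $w\geq0$ maps $(\rho,\gamma)$ to $(\sigma,\gamma')$, then $\mathbb F(\sigma\|\gamma')\leq\mathbb F(\rho\|\gamma)+Lw$.
- **Additivity:** $\mathbb F(\rho\otimes\sigma\|\gamma\otimes\gamma')=\mathbb F(\rho\|\gamma)+\mathbb F(\sigma\|\gamma')$.
- **Stability:** $|\mathbb F(\rho\|\gamma)-\mathbb F(\sigma\|\gamma)|\leq L\,R(\rho,\sigma)$.

### B. Rényi free energies

Write $\rho(t):=\gamma^{it}\rho\gamma^{-it}$ for $t\in\mathbb R$, and $\rho(*):=1$. A *schedule* is a measurable map $f:\mathbb T\to\mathbb R\cup\{*\}$. Its *degree* $|f|\in[0,1]$ is the measure of $\{f\neq*\}$. The *time average* of $\rho$ along $f$ is
$$\rho_f:=\mathfrak G\big(\zeta\mapsto\rho(f(\zeta))\big).$$
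It is monotone in $\rho$ and homogeneous of degree $|f|$. If $\rho$ commutes with $\gamma$, or if $f$ takes only the values $0$ and $*$, then $\rho_f=\rho^{|f|}$.

**Definition 2.** For schedules $f,g$ and $s\geq0$, the *Rényi free energies* are
$$F^-_{f,g,s}(\rho\|\gamma):=-\log\operatorname{Tr}\big|\rho_g^{1/2}\gamma^s\rho_f^{1/2}\big|^p,\qquad \frac1p=\frac{|f|+|g|}2+s>0,\tag{2}$$
$$F^+_{f,s}(\rho\|\gamma):=\log\big\|\rho_f^{-1/2}\gamma^{-s/2}\rho\,\gamma^{-s/2}\rho_f^{-1/2}\big\|_p,\qquad \frac1p=1-|f|-s\geq0.\tag{3}$$
We denote this family by $\mathcal F$. The *slope* $\kappa_F\in[0,1]$ is $ps$ in (2) and $s$ in (3).

For $s>0$, the function $F/\kappa_F$ reduces on commuting pairs to the Rényi relative entropy $D_\alpha$, with $\alpha=1-ps$ in (2) and $\alpha=1+ps$ in (3). Schedules with values in $\{0,*\}$ give the $\alpha$-$z$ divergences [20] with $0<\alpha<1$ and $z\geq\alpha$, and the sandwiched divergences with $\alpha>1$. For $s=0$, the function $F$ vanishes on commuting pairs and so measures coherence.

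Let $N^-_{f,g,s}(\rho,\gamma)$ and $N^+_{f,s}(\rho,\gamma)$ be the operator norms of the matrices in (2) and (3). They are also defined for unnormalised arguments, and for all $s\geq0$. In dimension $d$ we compare them with $F^\pm$ through
$$\|\cdot\|\leq\|\cdot\|_p\leq d^{1/p}\|\cdot\|.\tag{4}$$

**Proposition 3.** *Every $F\in\mathcal F$ is a free energy with $L=2$. A channel of cost $w$ increases $F$ by at most $\kappa_Fw$.*

*Proof.* Additivity, unitary invariance and $F(\gamma\|\gamma)=0$ follow from the properties of $\mathfrak G$. Stability follows from monotonicity and homogeneity of $\rho_f$, since the singular values of $A^{1/2}CB^{1/2}$ increase with $A$ and $B$.

Multiplying both $\rho$ and $\gamma$ by $c$ multiplies the matrices in (2) and (3) by $c^{1/p}$. A weight $|P_\lambda|$ therefore has the same effect as a multiplicity $|P_\lambda|$, and
$$F(\rho^{[m]}\|\gamma^{[m]})=mF(\rho\|\gamma).\tag{5}$$

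We next show that discarding a system $B$ does not increase $F$. Let $(\rho,\gamma)$ and $(\sigma,\gamma')$ be the $m$-fold compressions of $(\rho_{AB},\gamma_A\otimes\gamma_B)$ and $(\rho_A,\gamma_A)$. Their dimensions are at most $d=\operatorname{poly}(m)$. The channel $\Psi=\mathcal C\circ\operatorname{Tr}_{B^m}\circ\mathcal D$ maps $\rho$ to $\sigma$.

Take the partial trace in an eigenbasis of $\gamma_B^{\otimes m}$ adapted to the Schur–Weyl decomposition. Consider a Kraus operator $K_j$ from block $\lambda$ to block $\mu$ that comes from an eigenvector in block $\nu$ with eigenvalue $x$. It satisfies
$$K_j\gamma=z_j\gamma'K_j,\qquad z_j=x|P_\lambda|/|P_\mu|.$$
If $K_j\neq0$, then $P_\lambda$ occurs in $P_\mu\otimes P_\nu$, so $z_j\leq x|P_\nu|\leq1$.

Thus $\Psi(\rho(t))=\sigma(t)$ for real $t$, while $\Psi(1)\leq d$. By (1) we get $\Psi(\rho_f)\leq d\,\sigma_f$. Since $z_j\leq1$, it follows that
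$$\Psi(\gamma^r\rho_f\gamma^r)\leq d\,\gamma'^r\sigma_f\gamma'^r\qquad(r\geq0).\tag{6}$$
The number $N^+_{f,s}(\rho,\gamma)$ is the least $c$ with $\rho\leq c\,\gamma^{s/2}\rho_f\gamma^{s/2}$. Hence $N^+(\sigma,\gamma')\leq d\,N^+(\rho,\gamma)$.

By (6) we can also write
$$K_j\gamma^s\rho_f^{1/2}=\gamma'^s\sigma_f^{1/2}L_j,\qquad K_j\rho_g^{1/2}=\sigma_g^{1/2}L_j',$$
with $\sum_j\|L_j\|_2^2\leq d^2$ and $\sum_j\|L'_j\|_2^2\leq d^2$. Trace preservation gives
$$\rho_g^{1/2}\gamma^s\rho_f^{1/2}=\sum_jL_j'^*\,\sigma_g^{1/2}\gamma'^s\sigma_f^{1/2}\,L_j,$$
so $N^-(\rho,\gamma)\leq d^2N^-(\sigma,\gamma')$. By (4) and (5), discarding $B$ increases $F$ by at most $O(m^{-1}\log m)$. Let $m\to\infty$.

Finally, replace a work qubit by $\operatorname{diag}(1-\varepsilon,\varepsilon)$, on which $F\leq\kappa_Fw$ for small $\varepsilon$. Stability lets us take $\varepsilon\to0$ and pass to limits of operations. ∎

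## IV. Catalytic transitions and free energies

### A. The second laws

**Definition 3.** The pair $(\rho,\gamma)$ *catalytically reaches* $(\sigma,\gamma')$ *with work* $w\geq0$ if, for every $\delta>0$, there are a pair $(\eta,\gamma_C)$ and a channel $\Phi$ of cost $w+\delta$ with
$$R\big(\Phi(\rho\otimes\eta),\sigma\otimes\eta\big)\leq\delta.$$

**Theorem 4.** *For any two pairs and any $w\geq0$, the following are equivalent.*

- *(a) $(\rho,\gamma)$ catalytically reaches $(\sigma,\gamma')$ with work $w$.*
- *(b) For every $\delta>0$ there are $n\geq1$ and a channel $\Phi$ of cost $n(w+\delta)$ with $R(\Phi(\rho^{\otimes n}),\sigma^{\otimes n})\leq n\delta$.*
- *(c) $F(\sigma\|\gamma')\leq F(\rho\|\gamma)+\kappa_Fw$ for all $F\in\mathcal F$.*

For commuting pairs and $w=0$, condition (c) is the set of second laws of [3] with $\alpha\geq0$. In general, (c) determines the least work a transition requires.

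The implication (c)$\Rightarrow$(b) is the case $\Delta=0$ of the following statement, proved in Section VI.

**Proposition A.** *Let $w,\Delta\geq0$, and suppose that*
$$F(\sigma\|\gamma')\leq F(\rho\|\gamma)+\kappa_Fw+\Delta\qquad\text{for all }F\in\mathcal F.$$
*Then for every $\delta>0$ there are $n\geq1$ and a channel $\Phi$ of cost $n(w+\Delta+\delta)$ with $R(\Phi(\rho^{\otimes n}),\sigma^{\otimes n})\leq n(\Delta+\delta)$.*

*Proof of Theorem 4, (a)$\Rightarrow$(c).* Apply Proposition 3, cancel $F(\eta\|\gamma_C)$, and let $\delta\to0$. ∎

*Proof of Theorem 4, (b)$\Rightarrow$(a).* We adapt the catalyst of [21]. Replacing $\rho$ by $\rho\otimes\gamma'$ and $\sigma$ by $\gamma\otimes\sigma$, we may assume that the two systems coincide. Put $v=w+\delta$, $\xi_0=\Phi(\rho^{\otimes n})$ and $\xi_n=\sigma^{\otimes n}$. The states
$$\xi_k\propto\xi_0^{1/2}\big(\xi_0^{-1/2}\xi_n\xi_0^{-1/2}\big)^{k/n}\xi_0^{1/2}$$
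satisfy $R(\xi_k,\xi_{k+1})\leq2\delta$. The catalyst consists of a clock with Gibbs weights proportional to $e^{-kv}$ and two registers of $n$ systems each:
$$\eta=\frac1n\sum_{k=0}^{n-1}|k\rangle\langle k|\otimes\big(\rho^{\otimes k}\otimes\sigma^{\otimes(n-k)}\big)\otimes\xi_k.$$

First, controlled on $k$, swap the system with position $k+1$ of the first register.

Second, convert the clock and a work qubit of value $v$ into the clock and a qubit with Gibbs state $\operatorname{diag}(e^{-nv},1-e^{-nv})$. For $k<n-1$, send $(k,0)$ to clock value $k+1$ with the new qubit in its Gibbs state. Send $(n-1,0)$ to $(0,0)$, and send every $(k,1)$ to $(0,1)$. This stochastic matrix maps Gibbs state to Gibbs state.

Third, if the clock now reads $0$, use the new qubit to apply $\Phi$ to the first register, and swap the registers. Then discard the qubit.

The result differs from $\sigma\otimes\eta$ only in that, for each clock value, one factor $\xi_{k+1}$ is replaced by $\xi_k$. The relative error is at most $2\delta$. ∎

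### B. Characterisation of free energies

Since $|F(\rho\|\gamma)|\leq2R(\rho,\gamma)$, the closure $\overline{\mathcal F}$ under pointwise convergence is compact. The next theorem answers, for thermal operations, the counterpart of the question that concludes [1]. The passage from an order theorem to a representation follows [2].

**Theorem 5.** *A function $\mathbb F$ is a free energy if and only if there is a finite positive Radon measure $\mu$ on $\overline{\mathcal F}$ with*
$$\mathbb F(\rho\|\gamma)=\int F(\rho\|\gamma)\,d\mu(F).$$

*Proof.* Such integrals satisfy the axioms by Proposition 3.

Conversely, the family $\mathcal F$ contains the zero function: take $f\equiv*$ and $s=0$ in (3). So for any two pairs,
$$\Delta:=\sup_{F\in\mathcal F}\big[F(\sigma\|\gamma')-F(\rho\|\gamma)\big]\geq0.$$
Proposition A and the axioms give $\mathbb F(\sigma\|\gamma')-\mathbb F(\rho\|\gamma)\leq2L\Delta$. Applying this to tensor products yields
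$$\sum_jc_j\mathbb F(\rho_j\|\gamma_j)\leq2L\sup_{F\in\mathcal F}\sum_jc_jF(\rho_j\|\gamma_j)$$
for integers $c_j$, and then for real $c_j$ by scaling and continuity. By the Hahn–Banach theorem, $\mathbb F/(2L)$ lies in the closed convex hull of $\overline{\mathcal F}$. It is therefore the barycentre of a probability measure on this compact set. ∎

### C. Thermal operations and covariant channels

Thermal operations preserve the Gibbs state and are covariant under time translation. Other channels with these two properties can reach more states [10] and can be expensive to implement [22]. Theorem 4 shows that the gap survives catalysis, even for a single transition.

**Corollary 6.** *For every $w\geq0$ there are a qutrit pair $(\rho,\gamma)$ and a covariant Gibbs-preserving channel $\Phi$ such that $(\rho,\gamma)$ does not catalytically reach $(\Phi(\rho),\gamma)$ with work $w$.*

*Proof.* Choose $0<q<e^{-w}$ and $\gamma=\operatorname{diag}(\gamma_0,\gamma_1,q\gamma_1)$ with $\gamma_0\neq\gamma_1$. The Kraus operators
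$$|0\rangle\langle0|+\sqrt{1-q}\,|1\rangle\langle1|,\qquad\sqrt q\,|2\rangle\langle1|,\qquad|1\rangle\langle2|$$
define a covariant Gibbs-preserving channel $\Phi$. Let $\psi$ be the pure state $\sqrt{p_0}|0\rangle+\sqrt{p_1}|1\rangle$ with $p_0\gamma_0=(1-q)p_1\gamma_1$. Choose $t$ with $(\gamma_1/\gamma_0)^{it}=-1$.

For $f\equiv t$, $g\equiv0$ and $s=1$, the monotone (2) has slope $1/2$, and
$$e^{-F(\rho\|\gamma)}=\operatorname{Tr}\big|\rho^{1/2}\gamma^{1+it}\rho^{1/2}\big|^{1/2}.$$
This expression is continuous on all states. It equals $\sqrt{qp_1\gamma_1}$ at $\psi$ and $q\sqrt{p_1\gamma_1}$ at $\Phi(\psi)$. So $F$ increases by $\frac12\log\frac1q>\frac w2$, and (c) fails for $\rho=(1-\varepsilon)\psi+\varepsilon\gamma$ with small $\varepsilon$. ∎

## V. From norm inequalities to channels

Let $\Theta$ be a finite set with two distinguished elements $0$ and $1$. Let $(X_\theta)_{\theta\in\Theta}$ and $(Y_\theta)_{\theta\in\Theta}$ be positive definite operators on spaces $V$ and $V'$ of dimension at most $d$, where $X_0$ and $Y_0$ are identity operators. For measurable $f:\mathbb T\to\Theta$, put $X_f:=\mathfrak G(\zeta\mapsto X_{f(\zeta)})$, and define $Y_f$ likewise.

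**Proposition 7.** *Suppose that, for some $c\geq1$ and all $f,g$,*
$$\|X_g^{1/2}X_f^{1/2}\|\leq\|Y_g^{1/2}Y_f^{1/2}\|,\tag{7}$$
$$\|Y_f^{-1/2}Y_1^{1/2}\|^2\leq c\,\|X_f^{-1/2}X_1^{1/2}\|^2.\tag{8}$$
*Put $C=6d^3$. Then there are $n\geq1$ and a channel $\Phi$ such that*
$$\Phi(X_\theta^{\otimes n})\leq C^nY_\theta^{\otimes n}\quad(\theta\in\Theta),\qquad\Phi(X_1^{\otimes n})\geq(cC)^{-n}Y_1^{\otimes n}.$$

It is essential that $C$ depends only on the dimension, because compression will make this loss negligible. The proof uses three lemmas. The first yields a trace-preserving map that need not be CP. The second yields a CP map that is nearly trace preserving. The third combines the two into a channel.

### A. Three lemmas

A *form of degree $n$* on a product $E=E_1\times\dots\times E_k$ of finite-dimensional complex vector spaces is a polynomial that is homogeneous of degree $n$ in each factor. A *disc* is a map into $E$ that is holomorphic near the closed unit disc.

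**Lemma 8.** *Let $\varphi:E\to[0,\infty)$ be the minimum of finitely many functions, each a product of norms on the factors $E_i$. Let $\Omega$ be the set of centres $x(0)$ of discs $x$ with $\int\log\varphi(x)<0$. Let $Z$ be a product of linear subspaces of the $E_i$. There are constants $C_n=e^{o(n)}$ such that every form $P$ of degree $n$ on $Z$ extends to a form $\tilde P$ of degree $n$ on $E$ with*
$$|\tilde P|\leq C_n\,\varphi^n\sup_{Z\cap\Omega}|P|.$$

*Proof.* Poletsky's theorem [23] says that, for an upper semicontinuous function on $E$, the infimum of its boundary means over discs with a given centre is plurisubharmonic in that centre. Thus $\Omega$ is a sublevel set of a plurisubharmonic function, so it is open and pseudoconvex. It contains $\{\varphi<1\}$ and is preserved when the components are multiplied by scalars of modulus at most one.

By Cartan's extension theorem [24], every holomorphic function on $Z\cap\Omega$ extends to $\Omega$. We now use the open mapping theorem, a device also used in [25]. Fix norms on the $E_i$. For $0<r<1$, the set
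$$S_r=\{x:\|x_1\|=\dots=\|x_k\|,\ \varphi(x)=r\}$$
is compact in $\Omega$. Restriction is a surjection of Fréchet spaces, so there is $A_r$ such that every bounded holomorphic $P$ on $Z\cap\Omega$ has an extension bounded on $S_r$ by $A_r\sup|P|$.

If $P$ is a form of degree $n$, take the Taylor term of this extension of degree $n$ in each factor. It still extends $P$. It obeys the same bound on $S_r$, because it is a Fourier coefficient for phase rotations of the components. Homogeneity gives the claim with constant $A_rr^{-n}$. Let $r\to1$ slowly with $n$. ∎

For a Hilbert space $W$ and a unit vector $u\in W$, let $\Pi_u^\varepsilon$ be the projection onto the vectors of $\operatorname{Sym}^nW$ with at most $\varepsilon n$ particles orthogonal to $u$. These are the almost-product subspaces of [26].

**Lemma 9.** *Let $(X_\theta)$ be finitely many positive definite operators on $W$, and let $\hat X_\theta$ be the restriction of $X_\theta^{\otimes n}$ to $\operatorname{Sym}^nW$. There is $\varepsilon\in(0,1)$ such that the following holds for large $n$ and all $u$. For every contraction $A=\Pi^\varepsilon_uA\Pi^\varepsilon_u$ there is an operator $\tilde A$ on $\operatorname{Sym}^nW$ with*
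$$\|\tilde A-A\|\leq e^{-\varepsilon n},\qquad\tilde A\hat X_\theta\tilde A^*\leq2^n\hat X_\theta\quad\text{for all }\theta.$$

*Proof.* Below, $\varepsilon_1,\varepsilon_2,\varepsilon_3$ depend only on $\varepsilon$ and $\dim W$, and tend to zero with $\varepsilon$.

Extend $A$ by zero to $W^{\otimes n}$, and expand it in a product basis built from an orthonormal basis containing $u$. It is a combination of at most $e^{\varepsilon_1n}$ matrix units, with coefficients of modulus at most one. Outside at most $2\varepsilon n$ sites, each matrix unit is a product of the commuting projections $|u\rangle\langle u|$.

The product of at most $n$ bits can be approximated uniformly to within $e^{-\ell}$ by a polynomial of degree $O(\sqrt{n\ell})$, for $\ell\geq1$ [27]. Substitute such polynomials, with $\ell=(\varepsilon+\varepsilon_1)n$. This gives an operator $A'$ with $\|A'-A\|\leq e^{-\varepsilon n}$ that is a sum of operators each acting on at most $\varepsilon_2n$ sites.

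Expand $A'$ in tensor products of Weyl unitaries. Only products with at most $\varepsilon_2n$ nontrivial factors occur. There are at most $e^{\varepsilon_3n}$ of them, and their coefficients have modulus at most $\|A'\|\leq2$. Hence
$$\big\|(X_\theta^{-1/2})^{\otimes n}A'(X_\theta^{1/2})^{\otimes n}\big\|\leq2e^{\varepsilon_3n}\big(\|X_\theta\|\,\|X_\theta^{-1}\|\big)^{\varepsilon_2n/2}.$$
For small $\varepsilon$ and large $n$ this is at most $2^{n/2}$. Let $\tilde A$ be the compression of $A'$ to the symmetric subspace. ∎

**Lemma 10.** *Let $M$ preserve Hermiticity and trace, and suppose that $\pm M\preceq\Lambda$ and $0\preceq\Psi\preceq\Lambda$. Put $\ell=\|\Lambda^*(1)\|$, and let $N\geq1$ and $\nu$ satisfy*
$$\|\Psi^*(1)-1\|\leq\nu\leq(8\ell)^{-N-1}.$$
*Then there is a channel $\Phi$ from $N+1$ inputs to $N$ outputs such that, for every $X\geq0$,*
$$\nu\,(\operatorname{Tr}X)\,\Lambda(X)^{\otimes N}\leq\Phi(X^{\otimes(N+1)})\leq(3N+1)(\operatorname{Tr}X)\,\Lambda(X)^{\otimes N}.$$

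*Proof.* Put $E=\Psi^*(1)$ and $D=\Lambda^*(1)$, so that $\frac12\leq E\leq2$ and $1\leq D\leq\ell$. Write $[B]$ for the functional $\operatorname{Tr}(B\,\cdot)$. With $c_j=\nu(8\ell)^{j+1}$ for $0\leq j<N$, define
$$\begin{aligned}\Phi_0={}&\Psi^{\otimes N}\otimes[1]+\sum_{j=0}^{N-1}\Psi^{\otimes j}\otimes M^{\otimes(N-j)}\otimes[1-E]\\&+\sum_{j=0}^{N-1}c_j\Big(\Psi^{\otimes j}\otimes\Lambda^{\otimes(N-j)}\otimes[E]-\Psi^{\otimes(j+1)}\otimes\Lambda^{\otimes(N-j-1)}\otimes[D]\Big).\end{aligned}$$
Let $\Phi$ be $\Phi_0$ preceded by a uniformly random permutation of the inputs.

In $\Phi^*(1)$ the order of the tensor factors is immaterial. The first line therefore telescopes to the identity, and each bracket in the second line contributes zero. So $\Phi$ preserves trace.

For complete positivity, set $c_{-1}=0$ and group the terms by the power of $\Psi$. The group with $j<N$ is
$$\Psi^{\otimes j}\otimes\Big(M^{\otimes(N-j)}\otimes[1-E]+\Lambda^{\otimes(N-j)}\otimes[c_jE-c_{j-1}D]\Big).$$
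Two-sided bounds on Choi matrices tensorise, so
$$\pm M^{\otimes k}\otimes[1-E]\preceq\nu\,\Lambda^{\otimes k}\otimes[1].$$
Also $c_jE-c_{j-1}D\geq2\nu$. Each of these groups is thus CP, and the one with $j=0$ dominates $\nu\Lambda^{\otimes N}\otimes[1]$. The remaining group, $\Psi^{\otimes N}\otimes[1-c_{N-1}D]$, is CP by the bound on $\nu$.

For the upper bound, drop the terms containing $[D]$ and use $\Psi\preceq\Lambda$ and $\nu,c_j\leq1$. ∎

### B. Proof of Proposition 7

*Step 1: spaces of polynomial dimension.* Let $W$ be the space of operators on $V$ with the Hilbert–Schmidt norm, on which $X_\theta$ acts by left multiplication. Put $\mathcal S=\operatorname{Sym}^nW$, with $\hat X_\theta$ as in Lemma 9. For $V'^{\otimes n}$, put $\mathcal Q=\bigoplus_\lambda Q_\lambda$, $\pi=\bigoplus_\lambda\pi_\lambda$ and $\hat Y_\theta=\pi(Y_\theta)$. The dimensions of $\mathcal S$ and $\mathcal Q$ are polynomial in $n$.

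Define a Hilbert norm on operators $K:\mathcal S\to\mathcal Q$ by
$$\|K\|_\Theta^2=\sum_\theta\big\|\hat Y_\theta^{-1/2}K\hat X_\theta^{1/2}\big\|_2^2.$$
Let $(K_j)$ be an orthonormal basis for this norm, and put $\Lambda_0=\sum_jK_j\cdot K_j^*$. Then
$$\Lambda_0(\hat X_\theta)\leq e^{o(n)}\hat Y_\theta,\qquad\Lambda_0^*(1)\leq e^{o(n)},\qquad K\cdot K^*\preceq\|K\|_\Theta^2\,\Lambda_0.\tag{9}$$
The second bound uses the label $0$.

By Schur–Weyl duality, a homogeneous polynomial of degree $n$ in $B\in\operatorname{End}(V')$ is uniquely of the form $\operatorname{Tr}[A\pi(B)]$, with $A$ block diagonal on $\mathcal Q$. Forms of degree $n$ on $W\times W^*\times\operatorname{End}(V')$ are therefore the functions
$$\operatorname{Tr}\big[M(u^{\otimes n}y^{\otimes n})\,\pi(B)\big],\tag{10}$$
where $M$ is a linear map from operators on $\mathcal S$ to block diagonal operators on $\mathcal Q$. By Schur orthogonality, the mean square of (10) over unit vectors $u,y$ and unitaries $B$ is at least $\|M\|_{\rm HS}^2/((\dim\mathcal S)^2\dim\mathcal Q)$. The analogous statements hold without the variable $y$.

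*Step 2: a trace-preserving map.* Apply Lemma 8 with $Z=W\times W^*\times\mathbb C1$, with $P(u,y,a1)=(a\,yu)^n$, and with
$$\varphi(u,y,B)=\min_{\theta,\theta'}\|X_\theta^{-1/2}u\|\,\|yX_{\theta'}^{-1/2}\|\,\|Y_{\theta'}^{1/2}BY_\theta^{1/2}\|.$$

We claim that $|P|\leq1$ on $Z\cap\Omega$. Take a disc $(u,y,B)$ with centre $(u_0,y_0,a1)$ and $\int\log\varphi<0$. Choose minimising labels measurably on the boundary, and write them as $\theta=f(\zeta)$ and $\theta'=g(\bar\zeta)$.

Let $G,G'$ be the outer factors of $X_{f(\zeta)}$ and $Y_{f(\zeta)}$. Let $\tilde G,\tilde G'$ be those of $X_{g(\zeta)}$ and $Y_{g(\zeta)}$, and put $H(\zeta)=\tilde G(\bar\zeta)^*$ and $H'(\zeta)=\tilde G'(\bar\zeta)^*$. The functions $G^{-1}u$, $yH^{-1}$ and $H'BG'$ are bounded and holomorphic. On $\mathbb T$ the product of their norms is $\varphi$. Since the logarithms of their norms are subharmonic,
$$|a|\,\|X_f^{-1/2}u_0\|\,\|y_0X_g^{-1/2}\|\,\|Y_g^{1/2}Y_f^{1/2}\|<1.$$
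By (7), this implies $|a\,y_0u_0|<1$, as claimed.

The extension of $P$ corresponds through (10) to a map $M$. It preserves trace, because the operators $u^{\otimes n}y^{\otimes n}$ span $\operatorname{End}(\mathcal S)$. The bound in Lemma 8 and Step 1 show that each map
$$M_{\theta\theta'}:=\hat Y_\theta^{-1/2}M\big(\hat X_\theta^{1/2}\,\cdot\,\hat X_{\theta'}^{1/2}\big)\hat Y_{\theta'}^{-1/2}$$
has Hilbert–Schmidt norm at most $e^{o(n)}$.

Write $M=\sum_{j,k}m_{jk}K_j\cdot K_k^*$. Orthonormality of the $K_j$ gives
$$\sum_{j,k}|m_{jk}|^2=\sum_{\theta,\theta'}\|M_{\theta\theta'}\|_{\rm HS}^2\leq e^{o(n)}.$$
Replacing $(m_{jk})$ by its Hermitian part keeps $M$ trace preserving. We then have
$$\pm M\preceq\Lambda_1:=a_n\Lambda_0,\qquad1\leq a_n\leq e^{o(n)}.\tag{11}$$

*Step 3: a lower bound.* Let $u_1=X_1^{1/2}\in W$. Apply Lemma 8 on $W\times\operatorname{End}(V')$ with $Z=\mathbb Cu_1\times\operatorname{End}(V')$ and
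$$\varphi(u,B)=\min_\theta\|X_\theta^{-1/2}u\|\,\|BY_\theta^{1/2}\|,\qquad P(au_1,B)=a^n\operatorname{Tr}\pi(BY_1^{1/2}).$$
As in Step 2, for each point of $Z\cap\Omega$ there is $f$ with
$$|a|\,\|X_f^{-1/2}X_1^{1/2}\|_2\,\|BY_f^{1/2}\|<1.$$
By (8), $|a|\,\|BY_1^{1/2}\|\leq\sqrt c$, and so $|P|\leq c^{n/2}\dim\mathcal Q$ there.

The extension has the form $\operatorname{Tr}[J(u^{\otimes n})\pi(B)]$, where $J$ is linear and $J(u_1^{\otimes n})=\hat Y_1^{1/2}$. Put $L_i=J(\cdot)e_i$ for an orthonormal basis $(e_i)$ of $\mathcal Q$. Step 1 gives $\sum_i\|L_i\|_\Theta^2\leq e^{o(n)}c^n$, and
$$\sum_iL_i\,|u_1\rangle\langle u_1|^{\otimes n}L_i^*=\hat Y_1.$$
On $W$ we have $|u_1\rangle\langle u_1|\leq dX_1$. With (9), we conclude that
$$\Lambda_0(\hat X_1)\geq e^{-o(n)}(cd)^{-n}\hat Y_1.\tag{12}$$

*Step 4: a nearly trace-preserving CP map.* By (9) and (11), the operator $E=\Lambda_1^*(1)$ satisfies $1\leq E\leq e^{o(n)}$. Take $\varepsilon$ from Lemma 9. By Schur's lemma, the average of $\Pi_u^\varepsilon$ over $u$ is a positive multiple of the identity on $\mathcal S$. Hence there is a finite decomposition
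$$1=\sum_ib_i\Pi_i,\qquad\Pi_i=\Pi_{u_i}^\varepsilon,\quad b_i\geq0,\quad\sum_ib_i\leq\dim\mathcal S.$$
Let $A_i=(\Pi_iE\Pi_i)^{-1/2}$, with the inverse taken on the range of $\Pi_i$. These are contractions, and $\sum_ib_iA_i^*EA_i=1$. With $\tilde A_i$ from Lemma 9, put
$$\Psi=\sum_ib_i\,\Lambda_1(\tilde A_i\cdot\tilde A_i^*).$$
Then
$$\|\Psi^*(1)-1\|\leq e^{-\varepsilon n+o(n)},\qquad\Psi(\hat X_\theta)\leq2^ne^{o(n)}\hat Y_\theta.\tag{13}$$
Set $\Lambda=\Lambda_1+\Psi$. It dominates $\pm M$ and $\Psi$, and $\|\Lambda^*(1)\|\leq e^{o(n)}$.

*Step 5: a channel.* The space $\mathcal S$ decomposes as $\bigoplus_\lambda Q_\lambda\otimes Q_\lambda$ over the labels of $V^{\otimes n}$, with $\hat X_\theta=\bigoplus_\lambda\pi_\lambda(X_\theta)\otimes1$ [19]. Replacing $P_\lambda$ by a maximally mixed copy of $Q_\lambda$ is therefore a channel from $V^{\otimes n}$ to $\mathcal S$. It maps $X_\theta^{\otimes n}$ to an operator between $d^{-n}\hat X_\theta$ and $d^n\hat X_\theta$. Similarly, $\mathcal D(\hat Y_\theta)$ lies between $d^{-n}Y_\theta^{\otimes n}$ and $Y_\theta^{\otimes n}$.

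Compose $M$, $\Psi$ and $\Lambda$ with these two channels, and keep their names. By (9), (12) and (13), for large $n$,
$$\Lambda(X_\theta^{\otimes n})\leq(3d)^nY_\theta^{\otimes n},\qquad\Lambda(X_1^{\otimes n})\geq(2cd^3)^{-n}Y_1^{\otimes n}.$$

Let $\omega$ be the maximally mixed state on $V'$. Choose $k\geq1$ with $k^{-1}Y_\theta\leq(\operatorname{Tr}X_\theta)\,\omega\leq kY_\theta$ for all $\theta$, and choose $N$ with $2k\leq2^N$. Neither depends on $n$. For large $n$, Lemma 10 therefore applies with $\nu=e^{-\varepsilon n/2}\geq2^{-n}$, and $3N+1\leq2^n$.

Append $\omega^{\otimes n}$ to the output of the resulting channel. On $n(N+1)$ copies, the required upper bounds hold with factor
$$(2k)^n(3d)^{nN}\leq C^{n(N+1)},$$
and the lower bound holds with factor
$$(2k)^{-n}(2cd^3)^{-nN}\geq(cC)^{-n(N+1)}.$$
This proves the proposition. ∎

## VI. From channels to thermal operations

*Proof of Proposition A.* Fix $m$, and let $d=\operatorname{poly}(m)$ bound the dimensions of both compressed pairs.

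*Step 1: norm inequalities.* Put $b=de^{m\Delta}$ and $Z=\operatorname{diag}(1,\varepsilon)$, with $\varepsilon\in(0,1)$ to be chosen. Define the unnormalised pairs
$$(\tilde\rho,\tilde\gamma)=(\rho^{[m]}\otimes Z,\ \gamma^{[m]}\otimes Z),\qquad(\tilde\sigma,\tilde\gamma')=(b\,\sigma^{[m]},\ be^{mw}\gamma'^{[m]}).$$
The factor $Z$ represents an extra qubit in its Gibbs state. We claim that, for all schedules and all $s\geq0$,
$$N^-_{f,g,s}(\tilde\rho,\tilde\gamma)\leq N^-_{f,g,s}(\tilde\sigma,\tilde\gamma'),\qquad N^+_{f,s}(\tilde\sigma,\tilde\gamma')\leq b^2N^+_{f,s}(\tilde\rho,\tilde\gamma).\tag{14}$$

The hypothesis, (4) and (5) give
$$N^-(\rho^{[m]},\gamma^{[m]})\leq b^{1/p}e^{msw}N^-(\sigma^{[m]},\gamma'^{[m]}).$$
Since $N^-(Z,Z)=1$, homogeneity turns this into the first inequality. If $|f|=|g|=s=0$, both of its sides equal one.

For $s\leq1-|f|$ we similarly obtain
$$N^+(\sigma^{[m]},\gamma'^{[m]})\leq b\,e^{msw}N^+(\rho^{[m]},\gamma^{[m]}).$$
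Rescaling the target multiplies the left side by $b^{1/p}e^{-msw}\leq be^{-msw}$, and $N^+(Z,Z)=1$. This gives the second inequality in that range.

For $s=1-|f|+r$ with $r>0$, we have $N^+(Z,Z)=\varepsilon^{-r}$. For any fixed positive definite $(\rho,\gamma)$, the function $\log N^+_{f,s}$ is Lipschitz in $s$, uniformly in $f$. This is because $\rho_f$ and $\rho_f^{-1}$ are uniformly bounded and
$$\big\|\rho_f^{-1/2}\gamma^{x}\rho_f^{1/2}\big\|\leq\exp\Big(|x|\,\big\|\rho_f^{-1/2}(\log\gamma)\rho_f^{1/2}\big\|\Big)\qquad(x\in\mathbb R).$$
Apply this to $(\rho^{[m]},\gamma^{[m]})$ and $(\tilde\sigma,\tilde\gamma')$, neither of which depends on $\varepsilon$. A sufficiently small $\varepsilon$ then gives (14) for all $s$.

*Step 2: finitely many constraints.* By compactness there is a finite set $T\ni0$ with the following property. For every real $t$, some $t'\in T$ satisfies both $R(\tilde\rho(t),\tilde\rho(t'))\leq\log2$ and $R(\tilde\sigma(t),\tilde\sigma(t'))\leq\log2$. Let $S>0$, to be chosen later. Take $(X_\theta,Y_\theta)$ to run through
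$$(1,1),\qquad(\tilde\rho(t),\tilde\sigma(t))\ \ (t\in T),\qquad(\tilde\gamma^S,\tilde\gamma'^S),$$
with $(X_1,Y_1)=(\tilde\rho,\tilde\sigma)$.

We express the Szegő means of this family as time averages. For any $f:\mathbb T\to\Theta$ we can write
$$X_{f(\zeta)}=\tilde\gamma^{r(\zeta)/2}\,\tilde\rho(f_0(\zeta))\,\tilde\gamma^{r(\zeta)/2},$$
where $f_0$ is a schedule and $r$ takes values in $\{0,S\}$. Put $s=\int r$. Let $h$ be holomorphic in the disc, with $h(0)=0$ and with $\operatorname{Re}h$ the Poisson integral of $(s-r)/2$.

The functions $\tilde\gamma^{\pm h}$ are bounded and holomorphic. Multiplying the outer factor on the left by $\tilde\gamma^h$ thus gives another outer factor with the same value at $0$. It belongs to the function $\tilde\gamma^{s/2}\tilde\rho(f'(\zeta))\tilde\gamma^{s/2}$, where $f'=f_0+\operatorname{Im}h$ and $*+t:=*$. The same $h$ works for the target, so
$$X_f=\tilde\gamma^{s/2}\tilde\rho_{f'}\tilde\gamma^{s/2},\qquad Y_f=\tilde\gamma'^{s/2}\tilde\sigma_{f'}\tilde\gamma'^{s/2}.$$

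Hence (14) implies (7) and (8) with $c=b^2$. Proposition 7 gives $n$ and a channel $\Phi$, with $C=6(2d)^3$ independent of $\varepsilon$, $T$ and $S$.

*Step 3: covariance.* Say that $K$ has *frequency* $\omega$ if $K\tilde\gamma^{\otimes n}=e^\omega\tilde\gamma'^{\otimes n}K$. Let $\bar\Phi$ be the long-time average over $t$ of
$$(\tilde\gamma'^{\otimes n})^{-it}\,\Phi\big((\tilde\gamma^{\otimes n})^{it}\cdot(\tilde\gamma^{\otimes n})^{-it}\big)\,(\tilde\gamma'^{\otimes n})^{it}.$$
This is a channel whose Kraus operators are the frequency components of those of $\Phi$. There are at most $(2d^2)^n$ frequencies, so $\Phi\preceq(2d^2)^n\bar\Phi$ by the Cauchy–Schwarz inequality.

The choice of $T$ gives $\Phi(\tilde\rho(t)^{\otimes n})\leq(4C)^n\tilde\sigma(t)^{\otimes n}$ for all real $t$. For the normalised input $\bar\rho=\tilde\rho/(1+\varepsilon)$, we obtain
$$(4d^2Cb)^{-n}(\sigma^{[m]})^{\otimes n}\leq\bar\Phi(\bar\rho^{\otimes n})\leq(4Cb)^n(\sigma^{[m]})^{\otimes n}.\tag{15}$$

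*Step 4: the work cost.* Choose linearly independent Kraus operators for $\bar\Phi$ within each frequency. This gives at most $(2d^2)^n$ operators $K_j$, with frequencies $\omega_j$. The bound
$$\bar\Phi\big((\tilde\gamma^S)^{\otimes n}\big)\leq C^n(\tilde\gamma'^S)^{\otimes n}$$
is inherited from $\Phi$, and it implies $\|K_j\|^2\leq C^ne^{-S\omega_j}$.

Delete the operators with $\omega_j>n$. This removes trace at most $(2d^2Ce^{-S})^n$ from the output. Apply Lemma 1 to the remaining operators, with the Gibbs states normalised. They satisfy
$$\sum_jz_j\leq\big(2d^2\,e\,b\,e^{mw}\big)^n,$$
so the resulting channel has cost $nm(w+\Delta)+O(n\log m)$.

Its output differs from $\bar\Phi(\bar\rho^{\otimes n})$ by at most $2(2d^2Ce^{-S})^n$ in norm. Choose $S$ so large that, for every $n\geq1$, this is at most half the least eigenvalue of the lower bound in (15). This choice can be made before Proposition 7 is applied, since $C$ does not depend on $S$. The output then has relative error at most $nm\Delta+O(n\log m)$ from $(\sigma^{[m]})^{\otimes n}$.

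Precede this channel by $\mathcal C^{\otimes n}$ and the addition of the $n$ thermal qubits, and follow it by $\mathcal D^{\otimes n}$. By Lemma 2 this adds cost $O(n\log m)$. The result acts on $nm$ copies of $\rho$. Per copy, it has cost $w+\Delta+O(m^{-1}\log m)$ and relative error at most $\Delta+O(m^{-1}\log m)$. The implied constants depend only on the dimensions of $\rho$ and $\sigma$. Taking $m$ large proves the proposition, and with it Theorems 4 and 5. ∎

## VII. Conclusion

The family (2)–(3) plays the role for coherent states under thermal operations that the Rényi relative entropies play for probability vectors. It decides catalytic transitions with small relative error, gives their work cost, and generates all free energies.

Our results assume that states and catalysts have full rank, and they allow an arbitrarily small relative error on the catalyst. If the catalyst must be returned exactly, as in [1], condition (c) remains necessary, but we do not claim that it is sufficient. In that setting, additive monotones need not satisfy a stability bound that is uniform in the dimension, and it remains open to classify them. It is also open which members of $\overline{\mathcal F}$ are extremal, and whether a smaller class of schedules suffices.
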